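\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EHI}{\mathrm{EHI}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\textbf{A short proof of the Malmquist--Murugan criterion for failure of the elliptic Harnack inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malmquist and Murugan proved that an isotropic unimodal L\'evy process violates the elliptic Harnack inequality if, along some sequence of scales, its jump kernel drops sharply and it tends to leave small balls by long jumps. We give a short proof of their theorem, with slightly weaker hypotheses. Our test function is the probability of leaving an annulus through its hole. With this choice, the strong Markov property and the L\'evy system formula suffice, and no reflection or coupling argument is needed.
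\end{abstract}

\tableofcontents

\section{Introduction}

The elliptic Harnack inequality ($\EHI$) holds for wide classes of subordinated Brownian motions and isotropic unimodal L\'evy processes, at least at small scales (see \cite{KM}, \cite{G}). It does not hold for all L\'evy processes. Bass and Chen \cite[Section 3]{BC} found a counterexample with a singular L\'evy measure, and Grzywny and Kwa\'snicki \cite[Example 5.5]{GK} found an isotropic unimodal one with bounded jumps.

Malmquist and Murugan \cite[Theorem 1.1]{MM} then proved a general criterion for the failure of $\EHI$, and used it to exhibit counterexamples among subordinated Brownian motions. The purpose of this paper is to give a short proof of that criterion. The only earlier proof we know of is theirs, and we compare the two in Section \ref{MainSubsection}. More recently, Malmquist \cite{M} obtained further positive and negative results. These include a counterexample with a doubling jump kernel \cite[Example 1.15]{M}, which is outside the scope of the criterion considered here.

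Throughout, $X=(X_t)_{t\geq0}$ is a non-constant c\`adl\`ag L\'evy process on $\R^d$, $d\geq1$. We assume that it is \textit{isotropic unimodal}: away from the origin, the law of each increment $X_t-X_0$ has a radial, non-increasing density. A Gaussian component is allowed, and so are compound Poisson processes. We write $\PP_x$ and $\EE_x$ when the process starts at $x$, $B(x,r)$ for an open Euclidean ball, and $|A|$ for the Lebesgue measure of a set $A$. For an open set $E$, let
\[
    \tau_E:=\inf\{t\geq0 : X_t\notin E\}.
\]
If $E$ is bounded and $x\in E$, then $0<\EE_x[\tau_E]<\infty$. The first inequality is due to right-continuity, and the second is standard (see \cite{P}).

\subsection{Jump kernel}

The L\'evy measure of $X$ has the form $j(|z|)\,dz$ for a non-increasing function $j:(0,\infty)\to[0,\infty)$, called the \textit{jump kernel} \cite[p.~488]{W}. Only ratios of values of $j$ appear in the theorem, so its normalization is immaterial. Whenever we write such a ratio, the denominator is understood to be positive.

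\subsection{Harmonic functions and elliptic Harnack inequality}

We use the definitions of \cite{MM}. A function $h:\R^d\to[0,\infty)$ is \textit{harmonic} on an open set $D$ if $h(x)=\EE_x[h(X_{\tau_E})]$ whenever $E$ is bounded and open, $\overline{E}\subseteq D$, and $x\in E$. The process satisfies $\EHI$ if there are constants $C\geq1$ and $\kappa\in(0,1)$ such that, for every ball $B(z,r)$ and every $h:\R^d\to[0,\infty)$ harmonic on it,
\begin{equation}\label{Harnack}
    h(x)\leq C h(y)\qquad\mbox{for all $x,y\in B(z,\kappa r)$}.
\end{equation}

\subsection{Main result}\label{MainSubsection}

\begin{theorem}\label{Main}
Let $0<4\alpha\leq c<1$, and let $X$ be an isotropic unimodal L\'evy process on $\R^d$. If some sequence $(R_n)\subseteq(0,\infty)$ satisfies
\begin{equation}\label{Conditions}
    \frac{j(R_n)}{j(cR_n)}\to0\qquad\mbox{and}\qquad
    \PP_0\left(X_{\tau_{B(0,\alpha R_n)}}\in B(0,8R_n)\right)\to0,
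\end{equation}
then $\EHI$ fails for $X$.
\end{theorem}

The statement in \cite[Theorem 1.1]{MM} has $\sqrt{29}$ in place of $4$ and $10$ in place of $8$. Its hypotheses imply ours, so it is contained in Theorem \ref{Main}.

We deduce the theorem from an estimate at a single scale, whose setting is drawn in Figure \ref{Sketch}.

\begin{prop}\label{AnnulusProp}
Let $0<4\alpha\leq c<1$, let $R>0$ satisfy $j(cR)>0$, and put $r:=\alpha R$. Define
\[
    K:=\{x:|x|\leq r\},\qquad D:=\{x:r<|x|<4R\},\qquad h(x):=\PP_x(X_{\tau_D}\in K)\quad(x\in\R^d).
\]
Then $h$ is harmonic on $D$, the number $M:=\sup_{|x|\geq2r}h(x)$ lies in $(0,1]$, and
\begin{equation}\label{AnnulusBound}
    \sup_{|x|\geq2R}h(x)\leq\left(2^d\frac{j(R)}{j(cR)}+\PP_0\left(X_{\tau_{B(0,r)}}\in B(0,8R)\right)\right)M.
\end{equation}
\end{prop}

\begin{figure}[ht]
\centering
\caption{The setting of Proposition \ref{AnnulusProp} (not to scale). The dashed circles have radii $2r$ and $2R$. The proof stops the process when it leaves one of the red balls, both of radius $r$.}
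\label{Sketch}
\medskip
\begin{tikzpicture}[scale=0.8]
    \draw[blue] (0,0) circle (3.6);
    \draw[blue,fill=blue!15] (0,0) circle (0.55);
    \draw[dashed] (0,0) circle (1.1);
    \draw[dashed] (0,0) circle (2.3);
    \draw[red] (1.1,0) circle (0.55);
    \draw[red] (-3.3,0) circle (0.55);
    \fill (1.1,0) circle (0.05);
    \fill (-3.3,0) circle (0.05);
    \node at (1.35,-0.2) {\small $x_0$};
    \node at (-3.1,-0.2) {\small $x$};
    \node[blue] at (0,0) {$K$};
    \node[blue] at (0,2.95) {$D$};
\end{tikzpicture}
\end{figure}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that \eqref{Harnack} holds, and let $N:=\lceil 2/(\kappa\alpha)\rceil$. Take $R=R_n$ in Proposition \ref{AnnulusProp}. Given $y$ with $2r\leq|y|<2R$, let $y_0,\dots,y_N$ be equally spaced points on the segment from $y_0=y$ to $y_N=2Ry/|y|$. Each ball $B(y_i,r)$ lies in $D$, and $|y_{i+1}-y_i|<2R/N\leq\kappa r$. Thus \eqref{Harnack} gives $h(y_i)\leq Ch(y_{i+1})$, and so $h(y)\leq C^Nh(y_N)$. It follows that
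\[
    M\leq C^N\sup_{|x|\geq2R}h(x).
\]
Inserting \eqref{AnnulusBound} and dividing by $C^NM$, we get
\[
    C^{-N}\leq 2^d\frac{j(R_n)}{j(cR_n)}+\PP_0\left(X_{\tau_{B(0,\alpha R_n)}}\in B(0,8R_n)\right)\qquad\mbox{for all $n$},
\]
which contradicts \eqref{Conditions}.
\end{proof}

Let us explain what we take from \cite{MM} and what we change. Three ideas come from that paper, which builds on \cite{BC} and \cite{GK}: testing $\EHI$ on an exit probability, stopping the process when it leaves a small neighbourhood of its starting point, and comparing a near and a far starting point by the L\'evy system formula, so that the mean exit time cancels (see \cite[Lemma 4.1]{MM}). Chaining the Harnack inequality is classical.

In \cite{MM}, the domain is a cylinder, the target lies beyond one of its ends, and the test function is estimated at one point near the other end. That estimate involves the values of the function close to the boundary, where $\EHI$ gives no uniform control. These values are bounded by means of a reflection coupling (the ``preferred side'' lemmas of \cite[Section 3]{MM}) and two geometric comparisons \cite[Lemmas 4.4 and 4.5]{MM}. Here we surround the target by the domain, and estimate $h$ at \emph{all} far points at once, up to the outer boundary. The values near that boundary then appear on the left of \eqref{AnnulusBound}, and on the right only with a small coefficient, so they need no separate bound.

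Section \ref{Prelim} records two standard facts, and Section \ref{ProofSection} proves Proposition \ref{AnnulusProp}. Section \ref{ExampleSection}, which is not needed for the proof, applies the theorem to a subordinated Brownian motion.

\section{Preliminary results}\label{Prelim}

\subsection{L\'evy system formula}

We need only the special case known as the Ikeda--Watanabe formula (\cite{IW}; see also \cite[Section 2.1]{GK}). If $B$ is an open ball, $x\in B$, and $A$ is a Borel set disjoint from $\overline{B}$, then
\begin{equation}\label{LSF}
    \PP_x(X_{\tau_B}\in A)=\EE_x\left[\int_0^{\tau_B}\int_A j(|y-X_s|)\,dy\,ds\right].
\end{equation}

\subsection{A sub-mean value inequality}

The next lemma expresses the classical fact that an exit probability stays subharmonic across the part of the boundary away from its target. It lets us use balls that stick out of $D$.

\begin{lemma}\label{SubMean}
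Let $K$, $D$ and $h$ be as in Proposition \ref{AnnulusProp}. If $E$ is a bounded open set disjoint from $K$, then
\[
    h(x)\leq\EE_x[h(X_{\tau_E})]\qquad\mbox{for all $x\in E$},
\]
with equality if $E\subseteq D$.
\end{lemma}

\begin{proof}
If $X_{\tau_D}\in K$, then $X_{\tau_D}\notin E$, so $\tau_E\leq\tau_D$. On the event $\{\tau_E\leq\tau_D\}$, the path restarted at time $\tau_E$ has the same exit position from $D$ as the original path. The strong Markov property at $\tau_E$ therefore gives
\[
    h(x)=\PP_x(\tau_E\leq\tau_D,\ X_{\tau_D}\in K)=\EE_x\left[\ind{\tau_E\leq\tau_D}\,h(X_{\tau_E})\right].
\]
The indicator is at most $1$, and it equals $1$ if $E\subseteq D$.
\end{proof}

\section{Proof of Proposition \ref{AnnulusProp}}\label{ProofSection}

\begin{proof}
By definition, $0\leq h\leq1$, $h=1$ on $K$, and $h=0$ outside $B(0,4R)$. By Lemma \ref{SubMean}, $h$ is harmonic on $D$. Let
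\[
    a:=|B(0,r)|\cdot\EE_x[\tau_{B(x,r)}]\in(0,\infty),
\]
which does not depend on $x$, by translation invariance.

\medskip
\noindent\textit{A near point.} Fix $x_0$ with $|x_0|=2r$. The ball $B(x_0,r)$ lies in $D$, and its closure misses $B(0,r)$. Any point of $B(x_0,r)$ is within distance $4r\leq cR$ of any point of $B(0,r)$. Since $j$ is non-increasing, Lemma \ref{SubMean} and \eqref{LSF} give
\begin{equation}\label{Near}
    M\geq h(x_0)\geq\PP_{x_0}\left(X_{\tau_{B(x_0,r)}}\in B(0,r)\right)\geq a\,j(cR)>0.
\end{equation}

\medskip
\noindent\textit{The far points.} It suffices to bound $h(x)$ for $2R\leq|x|<4R$. Fix such an $x$, and let $Y:=X_{\tau_{B(x,r)}}$. The balls $B(x,r)$ and $B(0,2r)$ are at distance at least $2R-3r>R$ from each other. By \eqref{LSF} and then \eqref{Near},
\begin{equation}\label{Far}
    \PP_x(|Y|<2r)\leq2^da\,j(R)\leq2^d\frac{j(R)}{j(cR)}\,M.
\end{equation}
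If $2r\leq|Y|<4R$, then $h(Y)\leq M$ and $|Y-x|<8R$. If $|Y|\geq4R$, then $h(Y)=0$. Hence Lemma \ref{SubMean}, applied to $E=B(x,r)$, yields
\begin{align*}
    h(x)\leq\EE_x[h(Y)]&\leq\PP_x(|Y|<2r)+M\,\PP_x(|Y-x|<8R)\\
    &\leq\left(2^d\frac{j(R)}{j(cR)}+\PP_0\left(X_{\tau_{B(0,r)}}\in B(0,8R)\right)\right)M,
\end{align*}
where the last step uses \eqref{Far} and translation invariance. This is \eqref{AnnulusBound}.
\end{proof}

\section{A specific counterexample}\label{ExampleSection}

A \textit{subordinated Brownian motion} is a process $X_t=W(S_t)$, where $W$ is a standard Brownian motion on $\R^d$ and $S$ is an independent non-decreasing L\'evy process started at $0$. Its increments are mixtures of centered isotropic Gaussians, so it is isotropic unimodal. For completeness, we check \eqref{Conditions} for the process of \cite[Example 5.3]{MM}. The computation is a special case of the one in \cite[Section 5]{MM}, with a slightly different choice of $R_n$.

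\begin{example}
Let $A_m:=2^{m^2}$, and let $S$ have no drift and L\'evy measure $\sum_{m\geq0}2^{-m}\delta_{A_m}$. Then $\EHI$ fails for $X_t=W(S_t)$, in every dimension.
\end{example}

\begin{proof}
The process $X$ is compound Poisson. Independently for each $m$, it makes jumps of ``type $m$'' at rate $2^{-m}$, distributed as $\sqrt{A_m}Z$ with $Z$ a standard Gaussian vector. Thus
\[
    j=\sum_{m\geq0}j_m,\qquad j_m(s):=2^{-m}(2\pi A_m)^{-d/2}e^{-s^2/(2A_m)}.
\]
Take $c=1/2$, $\alpha=1/8$, and $R_n:=\sqrt{nA_n}$ for $n\geq1$. For $m\leq n$ we have $j_m(R_n)\leq e^{-3n/8}j_m(R_n/2)$, while
\[
    \sum_{m>n}j_m(R_n)\leq2^{-n}(2\pi A_{n+1})^{-d/2}=2^{-(2n+1)d/2}e^{n/8}j_n(R_n/2).
\]
Therefore $j(R_n)/j(R_n/2)\leq e^{-3n/8}+2^{-n}e^{n/8}\to0$.

Now start $X$ at $0$. Let $T$ be the time of the first jump of type greater than $n$, so that $\EE[T]=2^n$. Let $V_t$ be the sum of the jumps of type at most $n$ up to time $t$. Then $V$ is a martingale independent of $T$, and
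\[
    \EE|V_t|^2=t\,d\sum_{m\leq n}2^{-m}A_m\leq2\,t\,d\,2^{-n}A_n.
\]
Doob's maximal inequality, applied conditionally on $T$, gives
\[
    \PP_0\Big(\sup_{t\leq T}|V_t|\geq\alpha R_n\Big)\leq\frac{2dA_n}{\alpha^2R_n^2}=\frac{2d}{\alpha^2n}\to0.
\]
Also,
\[
    \PP_0\big(|X_T-X_{T-}|<9R_n\big)\leq\PP\big(\sqrt{A_{n+1}}\,|Z|<9R_n\big)=\PP\big(|Z|^2<81\,n\,2^{-2n-1}\big)\to0.
\]
Outside these two events, $X$ first leaves $B(0,\alpha R_n)$ at time $T$, and $|X_T|\geq(9-\alpha)R_n>8R_n$. So both parts of \eqref{Conditions} hold, and Theorem \ref{Main} applies.
\end{proof}

\end{document}
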